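\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lm}{Lemma}[section]
\newtheorem{prop}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{asp}{Assumption}[section]
\theoremstyle{remark}
\newtheorem{rem}{Remark}[section]
\newtheorem{exam}{Example}[section]
\numberwithin{equation}{section}

\newcommand{\eps}{\varepsilon}
\newcommand{\M}{\mathcal{M}}
\newcommand{\Z}{\mathcal{Z}}
\newcommand{\op}{\mathcal{L}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\1}{\boldsymbol{1}}
\newcommand{\wdt}{\widetilde}
\newcommand{\wh}{\widehat}

\begin{document}
\title{Stochastic Chemostat Models with Switching:\\
A Short Proof of the Classification of Long-Time Behavior}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
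Nguyen, Nguyen, and Yin classified the long-time behavior of a general
stochastic chemostat with regime switching by the sign of a threshold $\lambda$.
We give a short proof of their theorem that uses no general persistence or
extinction theory. The case $\lambda>0$ follows from one explicit Lyapunov
function, the case $\lambda<0$ from one change of measure, and the case
$\lambda=0$ from a comparison of two jointly stationary processes. The proof also
gives more. The supplementary hypotheses of the original theorem are not needed
when $\lambda\ne0$, and the convergence is always exponential when $\lambda>0$.
In the critical case, we correct the stated value of one limit.
\end{abstract}

\section{Introduction}\label{sec:int}
A chemostat is a stirred vessel in which bacteria grow on a substrate that is
supplied and removed continuously. Nguyen, Nguyen, and Yin \cite{NNY} describe
the substrate concentration $S(t)$ and the bacterial concentration $X(t)$ in a
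random environment by the switching diffusion
\begin{equation}\label{sys}
\begin{cases}
dS=\Big(\dfrac{S_0-f_0(S,\alpha)}\theta-Xf_1(S,X,\alpha)\Big)dt
   +\sigma_1(\alpha)S\,dW_1,\\[2mm]
dX=X\big(f_2(S,X,\alpha)-\wdt k_d(\alpha)\big)dt+\sigma_2(\alpha)X\,dW_2,
\end{cases}
\end{equation}
where $\alpha(t)$ is a Markov chain on $\M=\{1,\dots,m_0\}$. Their main theorem
\cite[Theorem 2.2]{NNY} concerns the mean growth rate $\lambda$ of a very small
bacterial population. Under supplementary hypotheses, the bacteria die out at
the exact exponential rate $\lambda$ if $\lambda<0$, and die out in time average
if $\lambda=0$. If $\lambda>0$, the law of the process converges to an interior
invariant measure, and further hypotheses give a polynomial or exponential rate.

The original proof draws on a good deal of theory. For $\lambda>0$, it invokes
the persistence theorem of Bena\"im \cite{Ben}, builds a Lyapunov function for
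large $S$ by the Fredholm alternative, joins it to an estimate for bounded $S$ by
the stopping-time argument of Hening and Nguyen \cite{HN}, and applies
subgeometric ergodic theorems. For $\lambda<0$, it refers to two different
arguments in earlier papers, depending on the hypothesis. For $\lambda=0$, it
runs through a chain of truncated moment estimates.

Later work supplies general tools for several of these steps. F\"oldes and Stacy
\cite{FS} prove an abstract extinction theorem and point out that it can simplify
the case $\lambda<0$. Nguyen and Nguyen \cite{NN} give a shorter proof of a
criterion of this kind. Both papers cut the trajectory at a sequence of stopping
times and estimate the resulting martingales. Bena\"im, Hahn, and Tough
\cite{BHT} show how to pass from extinction to convergence in law, and Nguyen and
Strickler \cite{NS} develop the comparison argument for $\lambda=0$ into a
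general method.

The proof below needs none of these results. It rests on the following three
observations.
\begin{itemize}
\item If $\lambda=0$ and the bacteria survive in a stationary state, then the
substrate must coincide with the substrate of a chemostat without bacteria.
This is impossible, and no quantitative estimate is needed to see it.
\item If $\lambda>0$, then $x^{-\rho}(1+4A\rho U)$, with an explicit function $U$
and constants $A$ and $\rho$, is a Lyapunov function on the whole of $\{x>0\}$.
The verification is a first-order expansion in $\rho$ at a deterministic time.
\item If $\lambda<0$, then a small population consumes so little substrate
\emph{over the whole future} that the consumption can be absorbed into $W_1$ by
Girsanov's theorem. This gives extinction, its exact rate, and the limit law of
the substrate at the same time.
\end{itemize}
Apart from textbook probability, we use only Harris' theorem and the positivity
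of the transition density of Brownian motion with drift.

Section \ref{sec:thr} states and proves the theorem, and Remark \ref{rem:credit}
there records the origins of the ideas. Section \ref{sec:ex} contains examples,
and Section \ref{sec:con} comments on the scope of the method. The Appendix
verifies the routine properties of \eqref{sys}. The control problem studied in
the second half of \cite{NNY} is a separate topic and is not considered here.

\section{Classification of Long-Time Behavior}\label{sec:thr}
Write $Z=(S,X,\alpha)$, with initial value $z=(s,x,i)$ and transition semigroup
$P_t$. The state space $\Z=[0,\infty)^2\times\M$ is the union of $\Z_0=\{x=0\}$
and $\Z_+=\{x>0\}$. We identify $\Z_0$ with $[0,\infty)\times\M$. The generator of
$Z$ is $\op$, and $\|\mu-\nu\|_{TV}=\sup_F|\mu(F)-\nu(F)|$. The letters
$c,C,\gamma$ stand for positive constants that may change from line to line.
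Our standing assumption is \cite[Assumption 2.1]{NNY}.

\begin{asp}\label{asp1}
The data of \eqref{sys} have the following properties.
\begin{itemize}
\item The standard Brownian motions $W_1,W_2$ and the chain $\alpha$ are mutually
independent, and the generator $(q_{ij})$ of $\alpha$ is irreducible.
\item The numbers $S_0,\theta,\wdt k_d(i),\sigma_1(i),\sigma_2(i)$ are positive.
\item The functions $f_0,f_1,f_2$ are locally Lipschitz,
$f_0(0,i)=f_1(0,x,i)=0$, and $f_0(s,i)\to\infty$ as $s\to\infty$. For some
$\kappa_0>1$,
$$0\le f_2\le\kappa_0(f_0\wedge f_1),\qquad f_1(s,x,i)\le\kappa_0(1+s).$$
\item As $x\to0$, $\sup_{s,i}|f_2(s,x,i)-f_2(s,0,i)|\to0$.
\end{itemize}
\end{asp}

Without bacteria, the substrate obeys
\begin{equation}\label{bdry}
d\wh S=\frac{S_0-f_0(\wh S,\alpha)}\theta\,dt+\sigma_1(\alpha)\wh S\,dW_1 .
\end{equation}
Unless stated otherwise, $\wh S(0)=s$. Put $\wh Z=(\wh S,0,\alpha)$ and
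$$g(s,x,i)=f_2(s,x,i)-\wdt k_d(i)-\frac{\sigma_2^2(i)}2,\qquad
M(t)=\int_0^t\sigma_2(\alpha(r))\,dW_2(r).$$
The next theorem collects standard facts, which are checked in the Appendix.

\begin{thm}\label{thm:basic}
\begin{itemize}
\item[\rm(a)] For each $z\in\Z$, system \eqref{sys} has a unique global solution
in $\Z$. It satisfies $S(t)>0$ for $t>0$, and
\begin{equation}\label{X}
X(t)=x\exp\Big(\int_0^tg(Z(r))\,dr+M(t)\Big).
\end{equation}
In particular, $\Z_0$ and $\Z_+$ are invariant.
\item[\rm(b)] If $S(0)\le\wh S(0)$, then $S(t)\le\wh S(t)$ for all $t$. Both $Z$
and $(Z,\wh S)$ are Markov--Feller processes.
\item[\rm(c)] Let $t>0$, let $K\subset\Z_+$ be compact, and let
$J\subset(0,\infty)^2$ be a compact rectangle. Then the measures $P_t(z,\cdot)$,
$z\in K$, dominate a common positive multiple of Lebesgue measure on
$J\times\{1\}$. The same holds on $\Z_0$, with a compact interval
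$J\subset(0,\infty)$.
\end{itemize}
\end{thm}

We use Harris' theorem in the following form.

\begin{prop}[{\cite[Theorem 1.2]{HM}}]\label{harris}
Let $P_t$ be a Markov semigroup, $T>0$, and $V$ a finite measurable function with
$\inf V>0$. Suppose that $P_TV\le rV+C$ for some $r\in(0,1)$, and that on each
sublevel set of $V$ the measures $P_T(z,\cdot)$ dominate a common nonzero measure.
Then $P_t$ has a unique invariant probability measure $\mu$, and
$\|P_t(z,\cdot)-\mu\|_{TV}\le Ce^{-\gamma t}V(z)$ for all $t$ and $z$.
\end{prop}

The cited statement concerns the kernel $P_T$. It extends to all times because
$\mu P_t$ is also $P_T$-invariant, hence equal to $\mu$, and Markov kernels do not
increase total variation distance.

Throughout, let
$$Y(z)=1+\kappa_0s+x,\qquad U=Y^{1/4}.$$

\begin{lm}\label{lm}
There are $b,B>0$ such that
\begin{equation}\label{U}
\big(\E_zU^2(Z(t))\big)^{1/2}\le e^{-bt}U(z)+B,\qquad z\in\Z,\ t\ge0.
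\end{equation}
There is a unique invariant probability measure $\pi$ on $\Z_0$. It satisfies
$\pi(f_0)\le S_0$ and
\begin{equation}\label{mix}
\|P_t(z,\cdot)-\pi\|_{TV}\le Ce^{-\gamma t}U(z),\qquad z\in\Z_0,\ t\ge0.
\end{equation}
If $f_0(s,i)\ge c_0s$ for some $c_0>0$, then $\sup_t\E_zY^p(Z(t))<\infty$ for some
$p>1$.
\end{lm}

\begin{proof}
Since $f_2\le\kappa_0f_1$, we have for $p>0$
$$\op Y^p\le pY^{p-1}\Big(\frac{\kappa_0(S_0-f_0)}\theta-\wdt k_dx\Big)
+\frac{p(p-1)}2Y^{p-2}\big(\sigma_1^2\kappa_0^2s^2+\sigma_2^2x^2\big).$$
The last bracket lies between $c(Y-1)^2$ and $CY^2$. For $p=1/2$, the first term
is bounded above and the second is negative, so $\op Y^p\le C-cY^p$. If
$f_0\ge c_0s$, the first bracket is at most $C-cY$, and the same inequality holds
for $p>1$ close to $1$. In both cases, It\^o's formula and localization give
$\E_zY^p(Z(t))\le e^{-ct}Y^p(z)+C$. This proves \eqref{U} and the last assertion.
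Proposition \ref{harris} on $\Z_0$, with $V=U$ and Theorem \ref{thm:basic}(c),
now gives $\pi$ and \eqref{mix}.

For $p=2$ we get $\op Y^2\le CY^2$. Hence the stochastic integrals in \eqref{sys}
are martingales, and
\begin{equation}\label{balance}
\E_zS(T)+\E_z\int_0^T\Big(\frac{f_0(S,\alpha)}\theta+Xf_1(Z)\Big)dt
=s+\frac{S_0T}\theta .
\end{equation}
All terms are nonnegative. Dividing by $T$ and using \eqref{mix}, we find
$\pi(f_0\wedge n)\le S_0$ for every $n$.
\end{proof}

The function $g$ is bounded below and $g\le\kappa_0f_0$, so it is
$\pi$-integrable. The threshold of \cite{NNY} is
$$\lambda=\pi(g)=\sum_{i\in\M}\int_0^\infty
\Big(f_2(s,0,i)-\wdt k_d(i)-\frac{\sigma_2^2(i)}2\Big)\pi(ds,i).$$
Only the critical case needs a further hypothesis.

\begin{asp}\label{asp2}
For each $i$, the function $f_2(\cdot,0,i)$ is strictly increasing,
$f_2(s,x,i)\le f_2(s,0,i)$, and $f_0(s,i)\ge c_0s$ for some $c_0>0$.
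\end{asp}

\begin{thm}\label{main}
Let Assumption {\rm\ref{asp1}} hold.
\begin{itemize}
\item If $\lambda<0$, then for every $z\in\Z_+$,
$$\lim_{t\to\infty}\frac{\ln X(t)}t=\lambda\quad\PP_z\text{-a.s.},$$
and the law of $(S(t),\alpha(t))$ converges to $\pi$ in total variation.
\item If $\lambda=0$ and Assumption {\rm\ref{asp2}} holds, then for every
$z\in\Z$, as $T\to\infty$,
\begin{equation}\label{crit}
\frac1T\E_z\int_0^TX\,dt\to0,\qquad
\frac1T\E_z\int_0^TS\,dt\to\int s\,d\pi,\qquad
\frac1T\E_z\int_0^Tf_0(S,\alpha)\,dt\to S_0 .
\end{equation}
\item If $\lambda>0$, there is a unique invariant probability measure $\mu^*$ on
$\Z_+$. It is carried by $(0,\infty)^2\times\M$, and there are $C,\gamma,\rho>0$
such that
\begin{equation}\label{exp}
\|P_t(z,\cdot)-\mu^*\|_{TV}\le Ce^{-\gamma t}x^{-\rho}U(z),
\qquad z\in\Z_+,\ t\ge0 .
\end{equation}
\end{itemize}
\end{thm}

\begin{rem}
We compare this statement with \cite[Theorem 2.2]{NNY}. Averages below are taken
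with respect to the stationary law of $\alpha$.
\begin{itemize}
\item For $\lambda<0$, that theorem gives the same exponent and weak convergence
to $\pi$. It assumes either that $f_2$ is nondecreasing in $s$ and nonincreasing
in $x$, or that $\limsup_{s\to\infty}g(s,0,i)$ has negative average.
\item For $\lambda>0$, it gives a rate when $\liminf_{s\to\infty}g(s,0,i)$ has
positive average and $\liminf_{s\to\infty}f_0(s,i)/s^q>0$ for some $q\in(0,1]$.
The rate is $o(t^{1-\beta})$ for $1\le\beta<1/(1-q)$ if $q<1$, and is exponential
if $q=1$. Both rates follow from \eqref{exp}.
\item For $\lambda=0$, it assumes the above monotonicity of $f_2$, together with
continuous derivatives $\partial_sf_2(s,0,i)>0$ and
$\partial_sf_0(s,i)\ge c_0>0$. These conditions imply Assumption \ref{asp2}.
The second limit in \eqref{crit} is stated there as $S_0$. By \eqref{crit}, this
value is correct for the usual choice $f_0(s,i)=s$. It is false for general
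$f_0$, as Example \ref{ex1} shows, and \eqref{crit} is the corrected form.
\end{itemize}
\end{rem}

\begin{proof}[Proof for the case $\lambda=0$]
The Feller process $(Z,\wh S)$ lives on the closed set $\{s\le\hat s\}$, and by
Lemma \ref{lm} it has bounded moments of some order $p>1$. Its mean occupation
measures on $[0,T]$ are therefore tight, and each limit point $\nu$ as
$T\to\infty$ is invariant, by the Krylov--Bogolyubov argument. We claim that
$\nu\{x>0\}=0$.

Suppose not. Since $\{x>0\}$ and its complement are invariant sets, the
conditional measure $\nu(\,\cdot\mid x>0)$ is invariant. Start $(Z,\wh S)$ from
it. The process is then stationary, $X>0$, and $\wh Z(t)$ has law $\pi$. By
Assumption \ref{asp2},
\begin{equation}\label{chain}
g(Z)\le g(S,0,\alpha)\le g(\wh Z),
\end{equation}
so $g(Z(0))$ is integrable. By \eqref{X} and the ergodic theorem, the variables
$t^{-1}\ln(X(t)/X(0))$ converge in $L^1$, and each has mean $\E g(Z(0))$. By
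stationarity, they tend to $0$ in probability. Hence
$$\E g(Z(0))=0=\lambda=\E g(\wh Z(0)).$$
Thus equality holds in \eqref{chain} almost surely at each time. Strict
monotonicity and path continuity give $S\equiv\wh S$. Subtracting the equations
of $S$ and $\wh S$, we obtain $\int_0^1Xf_1(Z)\,dt=0$. This is impossible, because
$X>0$ and $\kappa_0f_1(Z)\ge f_2(Z)=f_2(\wh Z)>0$ almost surely at each positive
time. The claim follows.

The $Z$-marginal of $\nu$ is thus an invariant measure on $\Z_0$, so it is $\pi$.
Consequently the mean occupation measures of $Z$ converge weakly to $\pi$. The
moment bound gives $\int s\,d\pi<\infty$ and the first two limits in \eqref{crit}.
Integrating \eqref{balance} against $\pi$ shows that $\pi(f_0)=S_0$. The third
average in \eqref{crit} then has lower limit at least $S_0$ by weak convergence,
and upper limit at most $S_0$ by \eqref{balance}.
\end{proof}

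\begin{proof}[Proof for the case $\lambda>0$]
Choose $n$ so that the bounded continuous function $h=g\wedge n$ has $\pi(h)>0$.
For $T>0$, put
$$\xi=\int_0^Th(Z(t))\,dt+M(T),\qquad G(z)=\E_z\xi=\int_0^TP_th(z)\,dt .$$
Then $X(T)\ge xe^\xi$ by \eqref{X}, and $G$ is bounded and continuous on $\Z$.
By \eqref{mix}, there is an $A>0$, independent of $T$, such that
$G+AU\ge T\pi(h)$ on $\Z_0$. Fix $T$ with
$$e^{-bT}\le\tfrac14,\qquad T\pi(h)>1+8AB .$$
The set $K=\{z\in\Z:\ G(z)+AU(z)\le1+8AB\}$ is then compact and does not meet
$\Z_0$.

Given $\alpha$, the variable $M(T)$ is centered Gaussian with bounded variance.
Hence every exponential moment of $|\xi|$ is bounded uniformly in $z$. Since
$e^{-u}\le1-u+u^2e^{|u|}$, we can fix $\rho\in(0,\frac14)$ such that for all $z$,
$$\E_ze^{-\rho\xi}\le1-\rho G(z)+\rho,\qquad \E_ze^{-2\rho\xi}\le4 .$$
Define
$$V(z)=x^{-\rho}\big(1+4A\rho\,U(z)\big),\qquad z\in\Z_+ .$$
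By the Cauchy--Schwarz inequality and \eqref{U},
\begin{align*}
x^\rho P_TV(z)
&\le\E_ze^{-\rho\xi}+4A\rho\,\E_z\big[e^{-\rho\xi}U(Z(T))\big]\\
&\le1-\rho G(z)+\rho+8A\rho\big(\tfrac14U(z)+B\big).
\end{align*}
Equivalently,
$$P_TV-V\le\rho x^{-\rho}\big(1+8AB-G-2AU\big).$$
Thus $P_TV$ is bounded on $K$. Outside $K$, using $U\ge1$, we get
$$P_TV-V\le-A\rho\,x^{-\rho}U\le-\frac{A\rho}{1+4A\rho}V .$$
Therefore $P_TV\le rV+C$ on $\Z_+$ for some $r\in(0,1)$.

Finally, $V\ge x^{-\rho}$, and $V\ge4A\rho\,U^{1-4\rho}$ because $x\le U^4$. So
$\inf V>0$, and the sublevel sets of $V$ are compact subsets of $\Z_+$.
Theorem \ref{thm:basic}(c) and Proposition \ref{harris} give $\mu^*$ and
\eqref{exp}. Since $S(t)>0$ for $t>0$, we have $\mu^*\{s=0\}=0$.
\end{proof}

\begin{proof}[Proof for the case $\lambda<0$]
Let $a=-\lambda/3$ and $\Lambda(t)=\int_0^tg(\wh Z(r))\,dr+M(t)$. Consider the
events
$$\Omega^*=\Big\{\frac{\ln X(t)}t\to\lambda\Big\},\qquad
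\Omega_N=\Big\{\frac{\Lambda(t)}t\to\lambda\ \text{ and }\
\sup_{t\ge0}\big(\Lambda(t)+2at\big)\le N\Big\}.$$

\noindent{\bf Step 1: On the boundary.} We show that for each $H>0$,
\begin{equation}\label{unif}
\lim_{N\to\infty}\ \sup_{s\le H,\,i\in\M}\PP_{s,0,i}(\Omega_N^c)=0 .
\end{equation}
The measure $\pi$ is ergodic because it is unique, and $M(t)/t\to0$. Birkhoff's
theorem gives $\Lambda(t)/t\to\lambda=-3a$ almost surely under $\PP_\pi$, so
$\PP_\pi(\Omega_N^c)\to0$. By the Markov property at a time $T$ and \eqref{mix},
$$\PP_{s,0,i}(\Omega_{2N}^c)\le
\PP_{s,0,i}\Big\{\sup_{t\le T}\big(\Lambda(t)+2at\big)>N\Big\}
+\PP_\pi(\Omega_N^c)+Ce^{-\gamma T}U(s,0,i).$$
As $N\to\infty$, the first term on the right tends to $0$ uniformly in $s\le H$.
Indeed, $g(\wh Z)\le\kappa_0^2(1+\wh S)$, and $\wh S$ lies below the solution of
\eqref{bdry} started at $H$. Letting $N\to\infty$ and then $T\to\infty$ proves
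\eqref{unif}.

\medskip\noindent{\bf Step 2: Near the boundary.} We show that for all
$H,\eps>0$, there is an $\eta\in(0,1)$ such that every $z$ in
$R=[0,H]\times(0,\eta]\times\M$ satisfies
\begin{equation}\label{local}
\PP_z(\Omega^*)\ge1-2\eps,\qquad
\big\|\PP_z\{(S(t),\alpha(t))\in\cdot\}-\pi\big\|_{TV}
\le2\eps+Ce^{-\gamma t}U(z)\quad(t\ge0).
\end{equation}
There is an $\ell$ such that $f_1(s,x,i)\le\ell\sigma_1(i)s$ whenever $x\le1$.
For $s\le1$ this follows from the Lipschitz property and $f_1(0,x,i)=0$, and for
$s\ge1$ from the linear growth of $f_1$. Choose $\delta\in(0,1)$ such that
$$\sup_{s\ge0,\,x\le\delta,\,i\in\M}|g(s,x,i)-g(s,0,i)|\le a,\qquad
e^{\ell^2\delta^2/(2a)}\le1+\eps^2 .$$
Choose $N>0$ so that the supremum in \eqref{unif} is at most $\eps$, and set
$\eta=\delta e^{-N}/2$. For $z\in R$, define
$$\tau=\inf\{t:X(t)\ge\delta e^{-at}\},\qquad
v(t)=\1_{\{0<t\le\tau\}}\frac{X(t)f_1(Z(t))}{\sigma_1(\alpha(t))S(t)},\qquad
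\wdt W_1(t)=W_1(t)-\int_0^tv\,dr .$$
Up to time $\tau$, the process $S$ solves the boundary equation \eqref{bdry}
driven by $\wdt W_1$.

Since $0\le v(t)\le\ell\delta e^{-at}$, we have
$\int_0^\infty v^2dt\le\ell^2\delta^2/(2a)$. Hence
$$D=\exp\Big(\int_0^\infty v\,dW_1-\frac12\int_0^\infty v^2dt\Big)$$
satisfies $\E_zD=1$ and $\E_zD^2\le1+\eps^2$. The probability measure
$d\wdt\PP=D\,d\PP_z$ therefore obeys
\begin{equation}\label{close}
\|\wdt\PP-\PP_z\|_{TV}\le\big(\E_z(D-1)^2\big)^{1/2}\le\eps .
\end{equation}
Apply Girsanov's theorem, with the whole path of $\alpha$ included in the initial
$\sigma$-field. It shows that $(\wdt W_1,W_2,\alpha)$ has under $\wdt\PP$ the law
that $(W_1,W_2,\alpha)$ has under $\PP_z$. Let $\wdt S,\wdt\Lambda,\wdt\Omega_N$
be defined like $\wh S,\Lambda,\Omega_N$, with $\wdt W_1$ in place of $W_1$. Then
$\wdt\PP(\wdt\Omega_N)\ge1-\eps$, and $S=\wdt S$ up to time $\tau$ by uniqueness.

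On $\wdt\Omega_N$, formula \eqref{X} and the choice of $\delta$ give, for every
finite $t\le\tau$,
$$X(t)\le xe^{\wdt\Lambda(t)+at}\le xe^{N-at}\le\tfrac12\delta e^{-at}.$$
By continuity, $\tau=\infty$ on this event. So on $\wdt\Omega_N$ we have
$S\equiv\wdt S$ and $X(t)\to0$. The last condition of Assumption \ref{asp1} and
\eqref{X} then give $\ln X(t)=\wdt\Lambda(t)+o(t)$. We have shown that
$$\wdt\PP\big(\Omega^*\cap\{S\equiv\wdt S\}\big)\ge1-\eps .$$
Under $\wdt\PP$, the pair $(\wdt S(t),\alpha(t))$ has law $P_t((s,0,i),\cdot)$.
Both parts of \eqref{local} now follow from \eqref{close} and \eqref{mix}.

\medskip\noindent{\bf Step 3: All initial values.} Let
$\varphi(z)=\PP_z(\Omega^*)$ on $\Z_+$. The event $\Omega^*$ is invariant under
time shifts, so $\varphi=P_1\varphi$. Given $H\ge1$, Step 2 with $\eps=1/4$ shows
that $\varphi\ge1/2$ on $R$. Hence $\varphi\ge\frac12P_1(\cdot,R)$, and by
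Theorem \ref{thm:basic}(c) this is bounded away from $0$ on
$[0,H]\times[\eta,H]\times\M$. Thus $\varphi$ is bounded away from $0$ on every
bounded subset of $\Z_+$.

Fix $z\in\Z_+$. By \eqref{U} and Fatou's lemma, $\liminf_nU(Z(n))<\infty$ almost
surely, so $\limsup_n\varphi(Z(n))>0$ almost surely. L\'evy's zero--one law gives
$\varphi(Z(n))\to\1_{\Omega^*}$. Therefore $\PP_z(\Omega^*)=1$.

Now let $\eps>0$. By \eqref{U}, choose $H$ with $\sup_n\PP_z\{S(n)>H\}\le\eps$,
and take the corresponding $R$ from Step 2. Since $X(n)\to0$ almost surely, there
is an $n$ with $\PP_z\{Z(n)\notin R\}\le2\eps$. The Markov property at time $n$
and \eqref{local} give
$$\limsup_{t\to\infty}\big\|\PP_z\{(S(t),\alpha(t))\in\cdot\}-\pi\big\|_{TV}
\le4\eps .$$
As $\eps$ is arbitrary, this finishes the proof of Theorem \ref{main}.
\end{proof}

\begin{rem}\label{rem:credit}
Several ideas used above come from earlier work.
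\begin{itemize}
\item For $\lambda=0$, excluding an interior invariant measure by comparing $S$
with $\wh S$ is the strategy of \cite{NNY,NS}. Making the two processes jointly
stationary is what removes the truncation estimates.
\item For $\lambda>0$, the expansion of a small negative moment at a large fixed
time comes from \cite{BL,Ben,HN}. The confining effect of multiplicative noise,
which yields \eqref{U}, is already built into the hypotheses of \cite{HN}. The
shape of $V$ is close to that of the Lyapunov function of Coti Zelati and Hairer
\cite{CH}. Theirs also contains the solution of a Poisson equation, which is not
needed when one works with $P_T$ instead of $\op$.
\item For $\lambda<0$, a square-integrable shift of the noise on an infinite time
interval is the basic device of asymptotic coupling; see \cite{HMS} and its
references. Restarting the process near the boundary, as at the end of Step 3, is
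in the spirit of \cite{BHT} and the earlier work discussed there.
\end{itemize}
\end{rem}

\section{Examples}\label{sec:ex}
Both examples have a single regime. In each, Assumption \ref{asp1} holds with a
sufficiently large $\kappa_0$.

\begin{exam}\label{ex1}
Let $f_0(s)=2s$ and $f_1=f_2=s$. By Lemma \ref{lm}, $\pi$ has a finite mean, and
integrating \eqref{balance} against $\pi$ gives $\int s\,d\pi=S_0/2$. Thus
$\lambda=0$ when $S_0=2\wdt k_d+\sigma_2^2$. All hypotheses of the critical case
in \cite{NNY} are satisfied. By \eqref{crit}, however,
$T^{-1}\E_z\int_0^TS\,dt$ tends to $S_0/2$ and not to $S_0$.
\end{exam}

\begin{exam}
Let $f_0(s)=s$ and $f_1=f_2=ks/(1+s+s^2)$, a Haldane response describing
inhibition by the substrate. For large $k$ we have $\lambda>0$. Since
$\lim_{s\to\infty}g(s,0)<0$, the rate estimates of \cite{NNY} do not apply, but
\eqref{exp} does. If instead $f_1=f_2=ks(2+\sin s)$, then
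$\lambda\le3kS_0-\wdt k_d<0$ for small $k>0$. This response is neither monotone
nor bounded, so both extinction hypotheses of \cite{NNY} fail.
Theorem \ref{main} still gives $t^{-1}\ln X(t)\to\lambda$.
\end{exam}

\section{Concluding Remarks}\label{sec:con}
The proof is short because it makes full use of the noise in \eqref{sys}. The
It\^o correction gives \eqref{U} however slowly $f_0$ grows, which is why
polynomial rates never arise. The noise in the substrate equation absorbs the
consumption term, which is why extinction needs neither monotonicity nor a sign
condition at infinity. Both steps rely on the positivity of the noise
intensities in Assumption \ref{asp1}. For degenerate noise, the general theories
of \cite{Ben,FS,NN,BHT} remain the appropriate tools.

\appendix
\section{Proof of Theorem \ref{thm:basic}}
\begin{proof}[Proof of {\rm(a)} and {\rm(b)}]
We use the usual reduction to a random ordinary differential equation. Extend
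$f_0,f_1,f_2$ to negative arguments by replacing $s,x$ with their positive parts.
For $k=1,2$, let
$$\Phi_k(t)=\exp\Big(\int_0^t\sigma_k(\alpha)\,dW_k
-\frac12\int_0^t\sigma_k^2(\alpha)\,dr\Big).$$
By It\^o's formula, the substitution $S=\Phi_1y_1$, $X=\Phi_2y_2$ turns
\eqref{sys} into
$$y_1'=\Phi_1^{-1}\Big(\frac{S_0-f_0(S,\alpha)}\theta-Xf_1(S,X,\alpha)\Big),
\qquad y_2'=y_2\big(f_2(S,X,\alpha)-\wdt k_d(\alpha)\big).$$
For almost every noise path, the right side is piecewise continuous in $t$, and
is locally Lipschitz in $(y_1,y_2)$ uniformly on bounded time intervals. So there
is a unique maximal solution. It is adapted and depends continuously on $(s,x)$.

The second equation gives \eqref{X}. Since $y_1'>0$ whenever $y_1\le0$, we have
$S(t)>0$ for $t>0$. The bound $y_1'\le S_0/(\theta\Phi_1)$ prevents the explosion
of $S$, and then $f_2\le\kappa_0^2(1+S)$ prevents that of $X$. The function
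$\wh S/\Phi_1$ solves the first equation with the nonpositive term $-Xf_1$
deleted, so the comparison principle for scalar differential equations gives
$S\le\wh S$. For both $Z$ and $(Z,\wh S)$, uniqueness gives the Markov property,
and continuous dependence with dominated convergence gives the Feller property.
\end{proof}

\begin{proof}[Proof of {\rm(c)}]
We use the following classical fact. A Brownian motion with Lipschitz drift,
killed on leaving an open ball $O$, has at each positive time a transition density
that is bounded away from $0$ on compact subsets of $O\times O$; see \cite{Aro} or
\cite[Chapter 3]{Fri}.

Let $O_n=(1/n,n)^2\times\{1\}$. By the Feller property, the functions
$P_{t/2}(\cdot,O_n)$ are lower semicontinuous. On $\Z_+$, they increase to
$\PP_z\{\alpha(t/2)=1\}>0$. The increasing open sets
$\{P_{t/2}(\cdot,O_n)>1/n\}$ therefore cover $\Z_+$, and one of them contains $K$.
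Fix that $n$.

Starting from $O_n$, the chain stays in state $1$ for a further time $t/2$ with
probability $e^{q_{11}t/2}$. Given this event,
$(\ln S/\sigma_1(1),\ln X/\sigma_2(1))$ is a planar Brownian motion with locally
Lipschitz drift. Apply the fact above to a ball containing the images of
$[1/n,n]^2$ and $J$, and then use the Chapman--Kolmogorov equation. On $\Z_0$, the
same argument applies with the coordinate $X$ omitted.
\end{proof}

\end{document}
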